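\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\renewcommand\P{{\mathbb P}}
\newcommand\Qbar{\overline{\mathbb Q}}
\newcommand\tors{\mathit{tors}}

\begin{document}

\title[Uniform Manin-Mumford for bielliptic curves]{An elementary proof of uniform Manin-Mumford for bielliptic genus 2 curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of DeMarco, Krieger, and Ye that bounds the number of torsion points on a complex bielliptic curve of genus 2, embedded in its Jacobian at a Weierstrass point. The proof uses the Weil height, a Vandermonde determinant, and a congruence at the prime 2. It gives the bound $2^{34}$, and it shows that two distinct Legendre curves share fewer than $2^{32}$ torsion $x$-coordinates. The uniform Bogomolov bound for the same family follows by the same method.
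\end{abstract}


\maketitle

\section{Introduction}

In this article we use elementary properties of the Weil height to reprove the uniform Manin-Mumford theorem of DeMarco, Krieger, and Ye \cite[Theorem 1.1]{DKY}. For a point $P$ on a smooth projective curve $X$ over $\C$, write $j_P : X \to J(X)$ for the Abel-Jacobi map that sends $P$ to the origin. Raynaud \cite{Raynaud} showed that $j_P(X)$ contains only finitely many torsion points when the genus is at least 2. We call $X$ {\em bielliptic} if it is a double cover of an elliptic curve.

\begin{theorem} \label{MM}
Let $X$ be a smooth bielliptic curve of genus 2 over $\C$, and let $P$ be a Weierstrass point of $X$. Then
$$|j_P(X) \cap J(X)^{\tors}| < 2^{34}.$$
\end{theorem}

\begin{remark}
No numerical bound is given in \cite{DKY}. Yu, Yuan, and Zhou \cite{YYZ} obtain $3.2\cdot 10^{11} g^{17/3}$ for every curve of genus $g \geq 2$ and every base point. For $g=2$ this is about $1.6\cdot 10^{13}$, while $2^{34}$ is about $1.7\cdot 10^{10}$. We have not tried to optimize the constant.
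\end{remark}

Mazur \cite{Mazur} asked for a bound in terms of the genus alone. The proof in \cite{DKY} for the bielliptic family rests on the Arakelov-Zhang pairing, quantitative equidistribution on Berkovich spaces, and degenerations in a hybrid space. K\"uhne \cite{Kuhne} then answered Mazur's question in general, combining equidistribution in families with the height inequality of Dimitrov, Gao, and Habegger \cite{DGH}. Yuan \cite{Yuan} gave a second proof, using adelic line bundles over the moduli space of curves. The explicit results of \cite{YYZ}, and their refinement by Wilms \cite{Wilms}, use Zhang's admissible pairing and analytic estimates for Arakelov invariants. Those theorems are much more general than Theorem \ref{MM}. Our aim is to show that the bielliptic case needs no equidistribution, potential theory, or arithmetic intersection theory.

As in \cite{DKY}, we pass to a statement about the Legendre curves
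$$E_t \; : \; y^2 = x(x-1)(x-t), \qquad t \neq 0,1.$$
Let $\pi : E_t \to \P^1$ be the $x$-coordinate, and put $T_t = \pi(E_t^{\tors})$. The next result is \cite[Theorem 1.4]{DKY} with an explicit constant.

\begin{theorem} \label{Legendre}
If $s$ and $t$ are distinct elements of $\C\setminus\{0,1\}$, then
$$|T_s \cap T_t| < 2^{32}.$$
\end{theorem}

\noindent
This is a case of a conjecture of Bogomolov, Fu, and Tschinkel \cite{BFT}. The full conjecture follows from the general uniform Manin-Mumford theorem (see \cite{FuStoll}), and it has dynamical proofs by Poineau \cite{Poineau} and by DeMarco and Mavraki \cite{DM}.

We deduce Theorem \ref{Legendre} from two estimates for the absolute logarithmic Weil height $h$. The first concerns a single curve. It says that the geometric mean of many elements of $T_t$ is close to $\sqrt{t}$, as measured by the height.

\begin{theorem} \label{product}
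Let $t \in \Qbar\setminus\{0,1\}$, let $r \geq 1$ be an integer, and put $m = 4^r - 2^r$. Any $m$ distinct points $x_1, \ldots, x_m$ of $T_t\setminus\{0,\infty\}$ satisfy
$$h\left( \frac{(x_1 \cdots x_m)^2}{t^m} \right) \leq 17\, r\, 2^r \, (h(t) + \log 8).$$
\end{theorem}

\noindent
The factor $r2^r$ has order $\sqrt{m}\log m$, where the trivial estimate gives order $m$. The second estimate concerns the quantity
\begin{equation} \label{eta}
\eta(s,t) := \max_{1 \leq i \leq 3} h(u_i), \qquad u_1 = \frac{s}{t}, \quad u_2 = \frac{1-s}{1-t}, \quad u_3 = \frac{u_1}{u_2}.
\end{equation}

\begin{theorem} \label{gap}
Let $s, t \in \Qbar\setminus\{0,1\}$ be distinct. If $|T_s \cap T_t| > 20$, then
$$\eta(s,t) \geq \frac{\log 2}{20}.$$
\end{theorem}

These fit together as follows. If $T_s \cap T_t$ is large, we apply Theorem \ref{product} to the same points on both curves and divide. The points cancel, leaving $h(s/t) \leq \varepsilon\,(h(s) + h(t) + 1)$ with $\varepsilon$ small, and by symmetry the same holds for $u_2$ and $u_3$. But $s$ and $t$ are rational functions of $u_1$ and $u_2$. So $\eta(s,t)$ is itself small, which Theorem \ref{gap} forbids.

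The proof of Theorem \ref{product} writes a Vandermonde determinant in a basis made of products of iterates of a rational map. This device is due to Baker and Rumely \cite{BR} and to Baker \cite{Baker}, who used it to bound averages of dynamical Green's functions. We add rows of Taylor coefficients at a fixed point, as is usual for confluent determinants in Diophantine approximation (compare \cite{CS}). The step that appears to be new is to divide this determinant by its image under $x \mapsto t/x$, which removes everything except a large power of $(x_1\cdots x_m)^2/t^m$.

Theorem \ref{gap} builds on Stoll's discovery that $t \equiv x^2$ at the prime 2 for torsion points of order greater than 2 \cite[\S3]{Stoll}, and on Mavraki's proof of this by 2-adic dynamics \cite[\S4]{Mavraki}. Our Lemma \ref{congruence} is a quantitative variant of their arguments. Turning a congruence into a height bound by taking powers is also a known method; see \cite{ADZ}. From \cite{DKY} we take the use of the ratios $u_1$ and $u_2$, the specialization from $\C$ to $\Qbar$, and the passage from Legendre curves to genus 2. All of these steps are proved below.

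A small change in the argument recovers the uniform Bogomolov bounds of \cite[Theorems 8.1 and 1.9]{DKY}. For algebraic $t$, define $\hat h_t$ on $\P^1(\Qbar)$ by $\hat h_t\circ\pi = 2\hat h_{E_t}$, where $\hat h_{E_t}$ is the N\'eron-Tate height attached to the origin $O$. For $X$ as in Theorem \ref{MM}, two elliptic quotients of $X$ induce a homomorphism $\Phi : J(X) \to E_s \times E_t$ (see \S\ref{genus2}). Let $L_X$ be the pullback by $\Phi$ of the line bundle of $\{O\}\times E_t + E_s \times\{O\}$.

\begin{theorem} \label{Bogomolov}
There are absolute constants $b>0$ and $B$ with the following properties.
\begin{enumerate}
\item For distinct $s,t \in \Qbar\setminus\{0,1\}$, at most $B$ points $x \in \P^1(\Qbar)$ satisfy $\hat h_s(x) + \hat h_t(x) \leq b$.
\item For $X$ and $P$ as in Theorem \ref{MM} and defined over $\Qbar$, at most $4B$ points $Z \in X(\Qbar)$ satisfy $\hat h_{L_X}(j_P(Z)) \leq b/2$.
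\end{enumerate}
\end{theorem}

\medskip\noindent
{\bf Outline of the paper.} Section \ref{background} collects basic facts on heights and Legendre curves. The determinant is studied in Section \ref{detsection} and the congruence in Section \ref{twosection}. They are combined in Section \ref{Legendresection} to give Theorem \ref{Legendre}. Section \ref{MMsection} treats curves of genus 2 and points of small height.

%%%%%%
\section{Heights, symmetries, and torsion} \label{background}

\subsection{The Weil height}
We always take $K$ to be a number field containing the finitely many algebraic numbers under discussion. At each place $v$, the absolute value $|\cdot|_v$ extends a standard one on $\Q$, and the {\em weight} of $v$ is $d_v = [K_v:\Q_v]/[K:\Q]$. The places above a given place of $\Q$ have total weight 1. The height of a projective point is
$$h(\xi_0 : \cdots : \xi_n) = \sum_v d_v \log \max_i |\xi_i|_v.$$
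For a vector or a number $\xi$ we put $h(\xi) = h(1:\xi)$, and $h(\infty) = 0$. For numbers $\alpha,\beta \neq 0$ and $j \in \Z$, we have $h(\alpha\beta) \leq h(\alpha) + h(\beta)$, $h(\alpha^j) = |j|\,h(\alpha)$, and $h(1-\alpha) \leq h(\alpha) + \log 2$. Estimating place by place also gives
\begin{align}
h\left(\frac{\xi_0 \pm \xi_2}{\xi_0 - \xi_1}\right) &\leq h(\xi_0:\xi_1:\xi_2) + \log 2 \qquad (\xi_0 \neq \xi_1), \label{quotient} \\
h(\xi\otimes\xi') &\leq h(\xi) + h(\xi'), \label{tensor} \\
h(\det A) &\leq \log n! + h(A_1) + \cdots + h(A_n), \label{detheight}
\end{align}
where $A$ is a square matrix with rows $A_1, \ldots, A_n$. We abbreviate
$$L(t) := h(t) + \log 8.$$

\subsection{Symmetries} \label{symmetries}
Suppose that a M\"obius transformation $\gamma$ maps $\{0,1,\infty,t\}$ onto $\{0,1,\infty,t'\}$. A double cover of $\P^1$ is determined by its branch points, so $\gamma$ lifts to an isomorphism of curves $E_t \to E_{t'}$. The lift sends $O$ to a ramification point. It is therefore a group isomorphism followed by translation by a 2-torsion point, and so
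\begin{equation} \label{equivariance}
\gamma(T_t) = T_{t'} \quad \mbox{and} \quad \gamma(\pi(E_t[4])) = \pi(E_{t'}[4]).
\end{equation}
For algebraic $t$ we get $\hat h_{t'}\circ\gamma = \hat h_t$ for the same reason.

This applies to $\gamma(x) = t/x$, with $t' = t$. It also applies, with $t' = \gamma t$, to the group $\Gamma$ of transformations permuting $\{0,1,\infty\}$. The six elements of $\Gamma$ are $x$, $1-x$, $x/(x-1)$, and their reciprocals. Hence the ratios $\gamma s/\gamma t$ are the numbers $u_i^{\pm1}$ of \eqref{eta}, and
$$\eta(s,t) = \max_{\gamma\in\Gamma} h(\gamma s/\gamma t).$$

\begin{lemma} \label{recover}
For distinct $s,t \in \Qbar\setminus\{0,1\}$ and $\gamma \in \Gamma$, both $L(\gamma s)$ and $L(\gamma t)$ are at most $2\eta(s,t) + 5\log 2$.
\end{lemma}

\begin{proof}
As $s \neq t$, we have $u_1 \neq u_2$ and $t = (u_2 - 1)/(u_2 - u_1)$. By \eqref{quotient}, $h(t) \leq h(u_1) + h(u_2) + \log 2$. Also $h(\gamma t) \leq h(t) + \log 2$. This proves the bound for $t$, and $\eta$ is symmetric in $s$ and $t$.
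\end{proof}

\subsection{The height of a torsion point}
The duplication formula on $E_t$ reads $\pi(2Z) = f_t(\pi(Z))$, where
$$f_t(x) = \frac{(x^2-t)^2}{4x(x-1)(x-t)}.$$
Thus $T_t$ is the set of points with finite forward orbit under $f_t$. We write $f_t^j$ for the $j$-th iterate.

\begin{lemma} \label{torsionheight}
If $t \in \Qbar\setminus\{0,1\}$ and $x \in T_t$, then $h(x) \leq L(t)$.
\end{lemma}

\begin{proof}
We may assume that $x$ has the largest height in its forward orbit, and that $x \notin\{0,1,t,\infty\}$. Put $y = f_t(x)$ and
$$q_0 = x^2 - t, \qquad q_1 = x^2 - 2x + t, \qquad q_2 = x^2 - 2tx + t.$$
Expanding shows that
$$(q_0^2 : q_1^2 : q_2^2) = (y : y-1 : y-t) \quad\mbox{and}\quad x = \frac{q_0 + q_2}{q_0 - q_1}.$$
By \eqref{quotient},
$$2h(x) \leq h(y : y-1 : y-t) + 2\log 2 \leq h(y) + h(t) + 3\log 2.$$
Since $h(y) \leq h(x)$, the lemma follows.
\end{proof}

%%%%%%
\section{Proof of Theorem \ref{product}} \label{detsection}

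In this section $t \in \Qbar\setminus\{0,1\}$ and $r \geq 1$ are fixed, and
$$k = 2^r, \qquad n = 4^r, \qquad m = n-k.$$
The set $T_t$ is stable under $f_t$ and under $x \mapsto t/x$. By Lemma \ref{torsionheight}, Theorem \ref{product} follows from the next proposition with $H = L(t)$.

\begin{prop} \label{general}
Let $x_1, \ldots, x_m$ be distinct nonzero algebraic numbers. Suppose that $H \geq L(t)$ bounds the heights of $x_i$, $t/x_i$, and $f_t^j(x_i)$ for all $i$ and all $1 \leq j < r$. Then
$$h\big((x_1\cdots x_m)^2/t^m\big) \leq 17\,r\,k\,H.$$
\end{prop}

\subsection{A determinant}
In the coordinate $z = 1/x$, the map $f_t$ becomes
$$g(z) = \frac{4z(1-z)(1-tz)}{(1-tz^2)^2},$$
and $x \mapsto t/x$ becomes $z \mapsto z^* := 1/(tz)$. Put $\nu(z) = (1,z,z^2,z^3)$ and $\nu(\infty) = (0,0,0,1)$, so that $h(\nu(z)) = 3h(z)$. For $z \in \Qbar$, consider the row vector of length $n$
$$R(z) := \nu(z) \otimes \nu(g(z)) \otimes \cdots \otimes \nu(g^{r-1}(z)).$$
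Away from the poles of the iterates $g^j$, its entries are the rational functions
\begin{equation} \label{entries}
\prod_{j=0}^{r-1} \big(g^j(z)\big)^{a_j}, \qquad 0 \leq a_j \leq 3.
\end{equation}
Since $g$ has degree 4, the elements $1,z,z^2,z^3$ form a basis of $\Qbar(z)$ over $\Qbar(g)$. By induction on $r$, the $n$ functions \eqref{entries} are linearly independent over $\Qbar$. They are regular at the fixed point $0$ of $g$, so there is a Taylor expansion $R(z) = \sum_{l \geq 0} R_l z^l$.

Let $D(z_1, \ldots, z_m)$ be the determinant of the $n \times n$ matrix with rows
$$R_0, \; \ldots, \; R_{k-1}, \; R(z_1), \; \ldots, \; R(z_m).$$

\begin{lemma} \label{identity}
If $z_1, \ldots, z_m \in \Qbar$ are distinct and nonzero, then $D(z_1, \ldots, z_m) \neq 0$ and
$$\left( \frac{D(z_1, \ldots, z_m)}{D(z_1^*, \ldots, z_m^*)} \right)^2 = \prod_{i=1}^m (tz_i^2)^{k+3}.$$
\end{lemma}

\begin{proof}
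Write $g^j = P_j/Q_j$, where $P_0 = z$, $Q_0 = 1$, and
$$P_{j+1} = 4P_jQ_j(Q_j - P_j)(Q_j - tP_j), \qquad Q_{j+1} = (Q_j^2 - tP_j^2)^2.$$
The polynomials $P_j$ and $Q_j$ have degree at most $4^j$ and no common zero, and $Q_j(0) = 1$. For $j \geq 1$ they satisfy
\begin{equation} \label{PQ}
\big(P_j(z^*), Q_j(z^*)\big) = (tz^2)^{-4^j/2}\, \big(P_j(z), Q_j(z)\big).
\end{equation}
This is a direct check for $j=1$, and it follows for larger $j$ by homogeneity.

Clearing denominators in $R$ gives the vector of polynomials
$$p := \bigotimes_{j=0}^{r-1} \big(Q_j^3,\; Q_j^2P_j,\; Q_jP_j^2,\; P_j^3\big).$$
Its $n$ entries are linearly independent and have degree at most $3(1 + 4 + \cdots + 4^{r-1}) = n-1$. Thus $p(z) = (1,z,\ldots,z^{n-1})A$ for an invertible constant matrix $A$.

For $z \in \Qbar$, let $\lambda_j(z) = Q_j(z)$ if this is nonzero, and let $\lambda_j(z) = P_j(z)$ otherwise. Then $p(z) = \lambda(z)R(z)$, where $\lambda(z) = \prod_{j=1}^{r-1}\lambda_j(z)^3 \neq 0$. By \eqref{PQ},
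\begin{equation} \label{lambda}
\lambda(z^*) = (tz^2)^{-(n-4)/2}\,\lambda(z) \qquad (z \neq 0).
\end{equation}

As power series at $0$, we have $p = R \prod_j Q_j^3$, and the scalar factor has constant term 1. Replacing $R_0, \ldots, R_{k-1}$ by the first $k$ Taylor coefficients of $p$ therefore leaves $D$ unchanged. Now multiply each row $R(z_i)$ by $\lambda(z_i)$, and multiply the matrix on the right by $A^{-1}$. The first $k$ rows become the first $k$ standard basis vectors, and the others become $(1,z_i,\ldots,z_i^{n-1})$. Vandermonde's formula gives
$$D(z_1, \ldots, z_m) = \det A \; \prod_i \frac{z_i^k}{\lambda(z_i)} \; \prod_{i<j}(z_j - z_i) \neq 0.$$

Put $w_i = tz_i^2$. Then $z_i/z_i^* = w_i$ and $(z_j - z_i)^2/(z_j^* - z_i^*)^2 = w_iw_j$. Together with \eqref{lambda}, this shows that the squared quotient in the lemma is the product of the $w_i$, each raised to the power
$$2k - (n-4) + (m-1) = k+3. \qedhere$$
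\end{proof}

\subsection{The Taylor coefficients}

\begin{lemma} \label{Taylor}
For all $l \geq 0$, we have $h(R_l) \leq l\,r\,L(t)$.
\end{lemma}

\begin{proof}
Fix a place $v$, and work in the completion $\C_v$ of an algebraic closure of $K_v$. Put $M_v = \max\{1,|t|_v\}$. Let $c_v = 8$ if $v$ is archimedean and $c_v = 1$ otherwise. On the disk $|z|_v < 1/(c_vM_v)$, the function $g$ has no pole and $|g(z)|_v \leq c_v|z|_v$. Indeed, $|g(z)/z|_v$ is at most $4\,(9/8)^2(64/63)^2 < 8$ in the archimedean case, and it equals $|4|_v$ otherwise.

It follows that on the disk $|z|_v < 1/(c_v^rM_v)$, the iterates $g^j$ with $0 \leq j < r$ have no pole and are bounded by 1. The same is then true of the functions \eqref{entries}. By Cauchy's inequality, which holds over every $\C_v$, the entries of $R_l$ have absolute value at most $(c_v^rM_v)^l$. Summing over $v$ gives $h(R_l) \leq l\,(h(t) + r\log 8)$.
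\end{proof}

\subsection{Proof of Proposition \ref{general}}
Take $z_i = 1/x_i$. By \eqref{tensor}, the rows $R(z_i)$ and $R(z_i^*)$ have height at most $3rH$. Also $\log n! \leq nr\log 4 \leq \frac23 nrH$. By \eqref{detheight} and Lemma \ref{Taylor}, each of the two determinants in Lemma \ref{identity} has height at most
$$\frac23\, nrH + \frac{k^2}{2}\, rH + 3\,mrH \leq \frac{25}{6}\, k^2 rH.$$
Since $tz_i^2 = t/x_i^2$, Lemma \ref{identity} yields
$$(k+3)\; h\big((x_1\cdots x_m)^2/t^m\big) \leq 4\cdot\frac{25}{6}\, k^2rH \leq 17\,k^2rH,$$
and we divide by $k+3$. \qed

%%%%%%
\section{Proof of Theorem \ref{gap}} \label{twosection}

In this section $v$ is a place above 2, so that $|2|_v = 1/2$. A point $x \in \P^1(K)$ is {\em integral} at $v$ if $x \neq \infty$ and $|x|_v \leq 1$.

\subsection{A congruence at one place}

\begin{lemma} \label{congruence}
Let $s,t \in K\setminus\{0,1\}$ be integral at $v$, and let $x \in \P^1(K)$.
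\begin{enumerate}
\item If $1 < |x|_v < \infty$, then $|f_t(x)|_v = 4|x|_v$.
\item If $f_s^2(x)$ and $f_t^2(x)$ are integral at $v$, then $|s-t|_v \leq 2^{-5/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from the formula for $f_t$. For (2), put $y = f_t(x)$ and $y' = f_s(x)$. By (1), and because $\infty$ is fixed, the points $x$, $y$, $y'$ are integral. The numbers $a = (x^2-t)/2$ and $a' = (x^2-s)/2$ satisfy
\begin{equation} \label{squares}
a^2 = x(x-1)(x-t)\,y, \qquad a'^2 = x(x-1)(x-s)\,y',
\end{equation}
so they are integral too. As $s-t = 2(a-a')$, we get $|s-t|_v \leq 1/2$. The same reasoning, applied to $y$ and $y'$ in place of $x$, shows that $(y^2-t)/2$ and $(y'^2-s)/2$ are integral. Hence $|y^2 - y'^2|_v \leq 1/2$.

For integral $\alpha$ and $\beta$, the identity $(\alpha-\beta)^2 = \alpha^2 - \beta^2 - 2\beta(\alpha-\beta)$ gives
$$|\alpha-\beta|_v^2 \leq \max\{|\alpha^2-\beta^2|_v,\; 1/2\}.$$
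Thus $|y-y'|_v \leq 2^{-1/2}$. By \eqref{squares} we then have $|a^2 - a'^2|_v \leq 2^{-1/2}$, and so $|a-a'|_v \leq 2^{-1/4}$. Therefore $|s-t|_v \leq 2^{-5/4}$.
\end{proof}

\subsection{Summing over the places above 2}
Fix distinct $s,t \in K\setminus\{0,1\}$ and a point $x \in \P^1(K)$ outside $\pi(E_s[4]) \cup \pi(E_t[4])$. This excludes at most 20 values of $x$. Consider the twelve pairs
\begin{equation} \label{pairs}
(t',x') = (\gamma s, \gamma x) \;\mbox{ or }\; (\gamma t, \gamma x), \qquad \gamma\in\Gamma.
\end{equation}
By \eqref{equivariance}, each has $f_{t'}^2(x') \neq \infty$. Call a place $v \mid 2$ {\em bad} for $(t',x')$ if $t'$ is integral at $v$ and $f_{t'}^2(x')$ is not. Call $v$ {\em good} if it is bad for none of the twelve pairs.

\begin{prop} \label{weight}
If the good places have total weight $W>0$, then
$$\eta(s,t) \geq \frac{17W - 12}{96}\,\log 2.$$
\end{prop}

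\begin{proof}
Let $v$ be good. One of $0,1,\infty$ is the reduction of neither $s$ nor $t$ at $v$. Choose $\gamma\in\Gamma$ sending it to $\infty$, so that $\gamma s$ and $\gamma t$ are integral. Replacing $\gamma$ by $1-\gamma$ if necessary, we may assume that $|\gamma t|_v = 1$. Lemma \ref{congruence}(2) then shows that $u = \gamma s/\gamma t$ satisfies
\begin{equation} \label{near1}
|u-1|_v \leq 2^{-5/4},
\end{equation}
and the same follows for $1/u$. So a single $u \in \{u_1,u_2,u_3\}$ satisfies \eqref{near1} on a set of places of total weight at least $W/3$.

At these places $u+1$, $u^2+1$, and $u^4+1$ all have absolute value exactly $1/2$. Since $u \neq 1$, we obtain $0 < |u^8-1|_v \leq 2^{-17/4}$. Consequently
$$\frac{W}{3}\cdot\frac{17}{4}\log 2 \leq h\left(\frac{1}{u^8-1}\right) \leq 8h(u) + \log 2 \leq 8\eta(s,t) + \log 2. \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
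We may choose the point $x$ above in $T_s\cap T_t$. For each pair \eqref{pairs}, the orbit of $x'$ under $f_{t'}$ is then finite, so no place is bad, by Lemma \ref{congruence}(1). Proposition \ref{weight} applies with $W=1$, and $5/96 > 1/20$.
\end{proof}

%%%%%%
\section{Proof of Theorem \ref{Legendre}} \label{Legendresection}

\subsection{Algebraic parameters} \label{algebraic}
Take $r = 16$ and $m = 4^r - 2^r$. Suppose that $s \neq t$ are algebraic and that $|T_s\cap T_t| \geq m+2$. Write $\eta = \eta(s,t)$, and choose $\gamma\in\Gamma$ with $h(\gamma s/\gamma t) = \eta$. By \eqref{equivariance}, the set $T_{\gamma s}\cap T_{\gamma t}$ contains distinct points $x_1,\ldots,x_m$ other than $0$ and $\infty$. We apply Theorem \ref{product} to both factors on the right of
$$\left(\frac{\gamma s}{\gamma t}\right)^m = \frac{(x_1\cdots x_m)^2}{(\gamma t)^m}\cdot\frac{(\gamma s)^m}{(x_1\cdots x_m)^2}$$
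and find that $m\eta \leq 17\,r\,2^r\,(L(\gamma s) + L(\gamma t))$. By Lemma \ref{recover},
\begin{equation} \label{upper}
\eta \leq \frac{17\,r}{2^r-1}\,(4\eta + 10\log 2).
\end{equation}
Theorem \ref{gap} gives $\log 2 \leq 20\eta$. In particular $\eta>0$, and
$$\eta \leq \frac{272\cdot 204}{65535}\,\eta = \frac{55488}{65535}\,\eta,$$
which is absurd. Hence $|T_s\cap T_t| \leq m+1 < 2^{32}$.

\subsection{Specialization}
Now let $s \neq t$ lie in $\C\setminus\{0,1\}$, and let $\infty, x_1,\ldots,x_N$ be distinct points of $T_s\cap T_t$. Consider the $\Q$-subalgebra of $\C$ generated by $s$, $t$, the $x_i$, and the inverse of
$$st(1-s)(1-t)(s-t)\prod_{i<j}(x_i-x_j).$$
By the Nullstellensatz, it has a homomorphism to $\Qbar$. The images $\tilde s$ and $\tilde t$ are distinct and differ from $0$ and $1$, and the images $\tilde x_i$ are distinct.

Each $x_i$ satisfies a relation $f_t^j(x_i) = f_t^l(x_i)$ with $j \neq l$. For parameters other than $0$ and $1$, this relation is equivalent to the vanishing at $(t,x_i)$ of a polynomial with integer coefficients, obtained by cross-multiplying the homogeneous iterates. It is therefore preserved by the homomorphism, as are the corresponding relations for $s$. So $\infty,\tilde x_1,\ldots,\tilde x_N$ lie in $T_{\tilde s}\cap T_{\tilde t}$, and $N+1 < 2^{32}$ by \S\ref{algebraic}. \qed

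%%%%%%
\section{Proof of Theorems \ref{MM} and \ref{Bogomolov}} \label{MMsection}

\subsection{Two Legendre curves from a bielliptic curve} \label{genus2}
The following construction goes back to Jacobi; compare \cite[\S9]{DKY} and \cite[\S3]{FuStoll}. Let $X$ and $P$ be as in Theorem \ref{MM}. The covering involution of a double cover from $X$ to an elliptic curve commutes with the hyperelliptic involution and differs from it. So it induces an involution of $\P^1$, which we may take to be $w \mapsto -w$, and this permutes the six branch points. If one of $0,\infty$ were a branch point, both would be. Then $X$ would have an equation $y^2 = w\,q(w^2)$, and both lifts $(w,y)\mapsto(-w,\pm iy)$ would have order 4. Hence $X$ has an equation
$$y^2 = (w^2-a_1)(w^2-a_2)(w^2-a_3)$$
with $a_1,a_2,a_3$ distinct and nonzero. We number them so that $w(P)^2 = a_3$.

The maps $(U,V) = (w^2,y)$ and $(U,V) = (w^2,wy)$ send $X$ to the curves
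$$V^2 = \prod_i (U-a_i) \qquad\mbox{and}\qquad V^2 = U\prod_i(U-a_i).$$
These are the double covers of the $U$-line branched over $\{a_1,a_2,a_3,\infty\}$ and $\{a_1,a_2,a_3,0\}$. Let $\mu$ be the M\"obius transformation taking $a_1,a_2,a_3$ to $0,1,\infty$, and put $s = \mu(\infty)$ and $t = \mu(0)$. Then $s \neq t$, and in the coordinate $x = \mu(U)$ the two covers are $E_s$ and $E_t$. We obtain morphisms $\phi_s : X\to E_s$ and $\phi_t : X\to E_t$ such that
$$\psi := \pi\circ\phi_s = \pi\circ\phi_t = \mu(w^2)$$
has degree 4. As $\psi(P) = \infty$, both morphisms send $P$ to the origin. By the universal property of the Jacobian, there is a homomorphism $\Phi : J(X)\to E_s\times E_t$ with $\Phi\circ j_P = (\phi_s,\phi_t)$. If $X$ is defined over $\Qbar$, the whole construction can be made over $\Qbar$.

\subsection{Proof of Theorem \ref{MM}}
If $j_P(Z)$ is torsion, then so are $\phi_s(Z)$ and $\phi_t(Z)$, and thus $\psi(Z)\in T_s\cap T_t$. By Theorem \ref{Legendre}, there are fewer than $4\cdot 2^{32}$ such points $Z$. \qed

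\subsection{Proof of Theorem \ref{Bogomolov}}
Here we use the standard comparison of heights in a family \cite[Theorem 3.1]{CallSilverman}: there are absolute constants $c_1,c_2$ such that $|\hat h_t(x) - h(x)| \leq c_1h(t) + c_2$ for all $t\in\Qbar\setminus\{0,1\}$ and $x\in\P^1(\Qbar)$. It provides an absolute constant $C\geq1$ such that
\begin{equation} \label{comparison}
\hat h_t(x) \leq 1 \quad\Longrightarrow\quad h(x) \leq C\,L(t).
\end{equation}
Fix an integer $r$ with
$$r - 2 \geq 144\,C \qquad\mbox{and}\qquad \frac{17\,r\,C}{2^r-1} < \frac{1}{1284},$$
and put $b = 4^{-r}$ and $B = 4^r$. Suppose that more than $B$ points $x$ satisfy $\hat h_s(x) + \hat h_t(x) \leq b$. For any such $x$, each pair $(t',x')$ as in \eqref{pairs} has $\hat h_{t'}(x') = \hat h_{t'}(t'/x') \leq 4^{-r}$, by \S\ref{symmetries}. Since $\hat h_{t'}\circ f_{t'} = 4\hat h_{t'}$, it follows from \eqref{comparison} that $t'/x'$ and the points $f_{t'}^j(x')$ with $0\leq j\leq r$ have height at most $C\,L(t')$.

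We may therefore repeat the derivation of \eqref{upper}, using Proposition \ref{general} with $H = C\,L(t')$ in place of Theorem \ref{product}. This gives $1284\,\eta < 4\eta + 10\log 2$ for $\eta = \eta(s,t)$, that is,
\begin{equation} \label{smalleta}
\eta < \frac{\log 2}{128}.
\end{equation}
By Lemma \ref{recover}, each of the twelve parameters $t'$ now has $L(t') \leq 3\log 4$.

Choose one of our points $x$ outside $\pi(E_s[4])\cup\pi(E_t[4])$. If $v$ is bad for $(t',x')$, then $4^{r-2} < |f_{t'}^r(x')|_v < \infty$ by Lemma \ref{congruence}(1). Since $f_{t'}^r(x')$ has height at most $3C\log 4$, the places that are bad for this pair have total weight at most $3C/(r-2) \leq 1/48$. The good places thus have total weight at least $1 - 12/48 = 3/4$. Proposition \ref{weight} gives $\eta \geq (\log 2)/128$, contradicting \eqref{smalleta}. This proves (1).

For (2), functoriality of N\'eron-Tate heights gives
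$$\hat h_{L_X}(j_P(Z)) = \hat h_{E_s}(\phi_s(Z)) + \hat h_{E_t}(\phi_t(Z)) = \tfrac12\big(\hat h_s(\psi(Z)) + \hat h_t(\psi(Z))\big).$$
As $\psi$ has degree 4, the bound follows from (1). \qed

%%%%%%
\end{document}
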